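# Spherically symmetric trees of optimal intermediate branching number in every Cayley graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amir and Yang constructed spherically symmetric trees with large intermediate branching number inside permutational wreath products. We show that every infinite Cayley graph contains a spherically symmetric tree whose intermediate branching number equals the lower growth exponent of the group, which is the largest possible value. For groups of growth $\exp(n^\alpha)$, and for the first Grigorchuk group, the tree can be taken to have the same growth type as the group. We also determine the firefighter exponent of every infinite Cayley graph, and we show that lexicographically minimal spanning trees need not attain the optimal branching number. These two results answer questions of Amir–Baldasso–Kozma and of Amir–Yang.

## 1. Introduction

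### Notation

Throughout, $\Gamma$ is an infinite, connected, locally finite graph that admits a closed, unimodular, vertex-transitive group $G$ of automorphisms. This covers every Cayley graph of an infinite finitely generated group, with $G$ the group itself. By [SW] it also covers every infinite vertex-transitive graph of subexponential growth.

Let $D$ be the degree of $\Gamma$. Fix a vertex $o$, and let $B_n$ be the ball of radius $n$ about $o$. We write $\log$ for the logarithm to base 2 and put
$$V(n)=|B_n|,\qquad h(n)=\log V(n),\qquad \alpha(\Gamma)=\liminf_{n\to\infty}\frac{\log h(n)}{\log n}.$$
The function $h$ is increasing and subadditive. We write $f\simeq g$ if, for some $C$, we have $f(n)\le g(Cn)$ and $g(n)\le f(Cn)$ for all large $n$.

A *subtree* of $\Gamma$ is a subgraph that is a rooted tree. For a rooted tree $T$, let $T_n$ be the set of vertices at depth $n$, measured in $T$. The tree is *spherically symmetric* if vertices of equal depth have equally many children. Its *intermediate branching number* [AY] is
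$$\mathrm{IBN}(T)=\sup\Big\{\lambda>0:\ \inf_\Pi\sum_{e\in\Pi}\exp(-|e|^\lambda)>0\Big\}.$$
Here $\Pi$ ranges over edge cutsets separating the root from infinity, $|e|$ is the depth of the deeper endpoint of $e$, and $\sup\emptyset=0$. Since $|T_n|\le V(n)$, every subtree of $\Gamma$ satisfies $\mathrm{IBN}(T)\le\alpha(\Gamma)$.

In the *firefighter game* with budget $f=(f_n)$, a finite set of vertices is initially burning. In round $n$, at most $f_n$ non-burning vertices are permanently protected, and then the fire spreads to all unprotected neighbours of burning vertices. The graph is *$f$-containable* if every finite initial fire can be confined to a finite set. Let $\lambda_c(\Gamma)$ be the infimum of those $\gamma>0$ for which $\Gamma$ is $f$-containable with some $f_n=O(\exp(n^\gamma))$.

We write $\mathfrak G$ for the first Grigorchuk group. Put $\alpha_0=1/\log\eta_+\approx0.7674$, where $\eta_+$ is the positive root of $X^3-X^2-2X-4$. By Bartholdi [B] and Erschler–Zheng [EZ], $\log h(n)/\log n\to\alpha_0$ for $\mathfrak G$.

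### Previous results

**Trees.** The main theorem of Amir and Yang [AY] concerns permutational wreath products whose inverted orbit growth is at least $cn^\alpha$. It produces a spherically symmetric subtree of the standard Cayley graph with $\mathrm{IBN}\ge\alpha$. The branching comes from the lamps, so the construction does not apply to general groups or to $\mathfrak G$ itself.

Amir and Yang also ask whether every lexicographically minimal spanning tree of a group of intermediate growth has IBN equal to its lower growth exponent. Tang [T] showed that this equality fails for general subperiodic trees, but his example does not come from a group.

**Firefighting.** The threshold is known for groups of polynomial growth [DMT, ABK] and of exponential growth [L]. For intermediate growth, the best general lower bound I know of is
$$\lambda_c(\Gamma)\ge \frac{\alpha(\Gamma)}{1+\alpha(\Gamma)},$$
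due to Amir, Baldasso and Kozma [ABK]. They also prove $\lambda_c(\mathfrak G)\ge1/2$ and ask whether this is tight. Amir and Yang prove $\lambda_c(\Gamma)=\alpha(\Gamma)$ for certain wreath products over Grigorchuk groups.

### New results

Let $H(n)$ be the harmonic mean of $h(1),\dots,h(n)$:
$$H(n)=n\Big/\sum_{r=1}^n\frac1{h(r)}.$$

**Theorem A.** *Suppose that $\Gamma$ has superpolynomial growth, that is, $h(n)/\log n\to\infty$.*

*(a) $\Gamma$ has a spherically symmetric subtree with $\log|T_n|\ge2^{-15}H(n)$ for all large $n$.*

*(b) $\Gamma$ has a spherically symmetric subtree with*
$$\log|T_n|\ge \frac{c_D\,h(n)}{\log(2+n/h(n))}$$
*for all large $n$, where $c_D>0$ depends only on $D$.*

**Corollary B.**

1. *Every $\Gamma$ has a spherically symmetric subtree with $\mathrm{IBN}(T)=\alpha(\Gamma)$.*
2. *Suppose $V(n)\ge\exp(cn^\alpha)$ with $c>0$ and $0<\alpha\le1$. Then some spherically symmetric subtree has $|T_n|\ge\exp(c'n^\alpha)$ for large $n$, with $c'>0$. In particular, if $V(n)\simeq\exp(n^\alpha)$, then $|T_n|\simeq V(n)$.*
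3. *Every Cayley graph of $\mathfrak G$ has a spherically symmetric subtree with $|T_n|\simeq V(n)$.*

This contains the theorem of Amir and Yang. Indeed, take a word of length $n$ whose inverted orbit has at least $cn^\alpha$ points. Inserting or omitting a lamp generator for each point shows that $V(2n)\ge2^{cn^\alpha}$. Corollary B needs only this volume bound, and it holds for every finite generating set.

**Theorem C.** *Put $F(n)=f_1+\dots+f_n$.*

1. *If $F(4r)\le V(r)/(8r)$ for all large $r$, then $\Gamma$ is not $f$-containable.*
2. *If $F(r)\ge V(3r)/r$ for infinitely many $r$, then $\Gamma$ is $f$-containable.*

*Consequently $\lambda_c(\Gamma)=\alpha(\Gamma)$ for every $\Gamma$. In particular $\lambda_c(\mathfrak G)=\alpha_0$.*

Part 2 is the standard strategy of protecting a sphere [DMT], and part 1 is the new, matching lower bound. The value for $\mathfrak G$ answers the question of [ABK] in the negative.

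**Theorem D.** *For each $\beta\in(\alpha_0,1)$ there is a group of growth $\simeq\exp(n^\beta)$, with an ordered finite generating set, whose lexicographically minimal spanning tree $T$ satisfies*
$$\mathrm{IBN}(T)\le\alpha_0<\beta=\lim_{n\to\infty}\frac{\log\log|T_n|}{\log n}.$$

Two questions are not settled here. The first is whether $\log|T_n|\ge c\,h(n)$ can always be achieved in Theorem A. The second is the value of the IBN of the lexicographic tree of $\mathfrak G$ itself.

### Method

We build the tree from finite random blocks. Consecutive blocks are joined by an edge between two disjoint balls of some radius $s$, and each block makes a random jump inside its own ball. Blocks on opposite sides of this edge then collide with probability roughly $1/V(s)$.

The Lovász local lemma excludes all collisions, provided that every run of $m$ generations contains a junction with $h(s)$ at least a constant times $m$. Long junctions can therefore be rare, and this preserves the growth exponent. Exact spherical symmetry is obtained by conditioning all blocks of one generation to contain the same finite tree.

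Averaging over translates of paths is familiar from isoperimetry [BS, CS]. Lemma 2 below is a Sauer–Shelah lemma for trees, proved by the signature counting of Pach, Solymosi and Tardos [PST].

## 2. Preliminaries

For each vertex $x$, fix a geodesic $[x]$ from $o$ to $x$.

**Lemma 1.** *For every finite nonempty vertex set $A$, there is a random $g\in G$ such that $go\in A$ and $\mathbb P(gx=y)\le1/|A|$ for all vertices $x,y$.*

*Proof.* The vertex stabilizers in $G$ are compact, open and mutually conjugate. By unimodularity they have the same Haar measure, which we normalize to 1. Each set $\{g:gx=y\}$ is a coset of a stabilizer, so it has measure 1. The set $\{g:go\in A\}$ thus has measure $|A|$. Choose $g$ from the normalized Haar measure on this set. ∎

In a Cayley graph, $g$ is simply a uniform element of $A$. We write $\mu_s$ for the law of $g$ when $A=B_s$.

For $S\subseteq\{0,\dots,L-1\}$, the *pattern* $(L,S)$ is the rooted tree of height $L$ in which a vertex at depth $i<L$ has two children if $i\in S$, and one child otherwise. It has $2^{|S|}$ leaves.

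**Lemma 2.** *Let $U$ be a rooted tree in which each vertex has at most $D$ children. If $|U_L|>\sum_{j<m}\binom LjD^j$, then $U$ contains, with the same root, a pattern $(L,S)$ with $|S|=m$.*

*Proof.* Let $\mathcal S$ be the family of sets $S$ for which $U$ contains $(L,S)$ with the same root. This family is closed under taking subsets. It therefore suffices to prove
$$|U_L|\le\sum_{S\in\mathcal S}D^{|S|}.$$
This is clear for $L=0$. For $L>0$, apply induction to the subtrees at the children of the root, and add the resulting inequalities.

If a pattern $(L-1,S)$ occurs in exactly one of these subtrees, it contributes $D^{|S|}$, and $S+1\in\mathcal S$. If it occurs in at least two, it contributes at most $D^{|S|+1}$, and $\{0\}\cup(S+1)\in\mathcal S$. Different sets $S$ give different members of $\mathcal S$, so the inequality follows. ∎

We use the following form of the **Lovász local lemma** [AS, Chapter 5]. Consider finitely many events $E_\pi$, each determined by some members of a family of independent random variables. Suppose there are numbers $x_\pi\in[0,1)$ such that
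$$\mathbb P(E_\pi)\le x_\pi\prod_{\pi'}(1-x_{\pi'})\quad\text{for every }\pi,$$
where the product is over the other events sharing a variable with $E_\pi$. Then with positive probability none of the events occurs.

## 3. An embedding criterion

**Proposition 3.** *Let $s_k,m_k$ $(k\ge0)$ be positive integers, and put*
$$\ell_k=2s_k+2s_{k+1}+1,\qquad Q_k=\ell_k^2\,(eD\ell_k/m_k)^{m_k}.$$
*Suppose that $m_k\le\ell_k$ for all $k$, and that for all $0\le i<j$,*
$$\max_{i<k\le j}h(s_k)\ \ge\ 24\sum_{k=i}^jm_k+7\max_{i\le k\le j}\log Q_k.\tag{1}$$
*Then $\Gamma$ has a spherically symmetric subtree $T$, in which each vertex has one or two children, such that*
$$\log|T_n|\ge m_0+\dots+m_j\quad\text{whenever}\quad n\ge\ell_0+\dots+\ell_j.$$

The rest of this section proves the proposition.

### Step 1: Junctions

For each $s\ge1$, choose $t_s\in G$ with $\operatorname{dist}(o,t_so)=2s+1$. The middle edge of a geodesic from $o$ to $t_so$ gives vertices $p_s,q_s\in B_s$ such that
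$$p_s\text{ is adjacent to }t_sq_s,\qquad\text{and}\qquad B_s\cap t_sB_s=\emptyset.\tag{2}$$

### Step 2: Random blocks

Fix $k$, and abbreviate $r=s_k$, $s=s_{k+1}$, $m=m_k$ and $\ell=\ell_k$. Put
$$N=1+\ell\sum_{j<m}\binom\ell jD^j.$$
The standard bound $\sum_{j\le m}\binom\ell jD^j\le(eD\ell/m)^m$ gives
$$N\ell\le Q_k,\qquad 2\ell\binom\ell m\le Q_k.\tag{3}$$

Let $\omega=(u,v_1,\dots,v_N)$ have independent coordinates, with $u\sim\mu_r$ and each $v_\iota\sim\mu_s$. Define the *block*
$$K(\omega)=[q_r]\cup[uo]\ \cup\ \bigcup_{\iota=1}^N uv_\iota\big([v_\iota^{-1}o]\cup[p_s]\big).\tag{4}$$
Its *entry* is $q_r$, and its *exits* are the vertices $uv_\iota p_s$. Since $\operatorname{dist}(o,v_\iota^{-1}o)=\operatorname{dist}(v_\iota o,o)\le s$, we have
$$[q_r]\cup[uo]\subseteq B_r,\qquad [v_\iota^{-1}o]\cup[p_s]\subseteq B_s.\tag{5}$$

Within the block, the entry is joined to the $\iota$-th exit by a walk of length at most $2r+2s=\ell-1$. This walk passes through $o$, $uo$ and $uv_\iota o$, and the $N$ walks together cover the block. So the block is connected and has at most $N\ell\le Q_k$ vertices.

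Condition (1) for the pair $(k,k+1)$ gives $V(s)\ge Q_k^7\ge N^2$. By Lemma 1, two given exits coincide with probability at most $1/V(s)$. Hence all exits are distinct with probability at least $1/2$.

Suppose they are distinct, and take a breadth-first spanning tree of the block, rooted at the entry. More than $\sum_{j<m}\binom\ell jD^j$ exits have the same depth $L\le\ell-1$. Apply Lemma 2 to the union of the tree paths leading to these exits. It shows that the block contains a pattern $(L,S)$ with $|S|=m$, rooted at the entry, all of whose leaves are exits.

There are at most $\ell\binom\ell m$ possible patterns. By (3), we can therefore fix one pattern $(L_k,S_k)$, with $L_k<\ell_k$ and $|S_k|=m_k$, for which the following event has probability at least $1/Q_k$:

> $\Omega_k$: the exits are distinct, and the block contains a copy of $(L_k,S_k)$ that is rooted at the entry and whose leaves are all exits.

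For $\omega\in\Omega_k$, select such a copy, and an ordering of its leaves, by a fixed rule. The block and its list of exits take only finitely many values, so there is no measurability issue.

### Step 3: Placing the blocks

Let $\mathcal I$ be the rooted tree in which each node of generation $k$ has $2^{m_k}$ children. Give each node $a$ of generation $k$ an independent variable $\omega_a=(u_a,v_{a,1},v_{a,2},\dots)$, distributed as in Step 2 and **conditioned on $\Omega_k$**. Using the ordering, match the children of $a$ with the indices of the $2^{m_k}$ selected exits.

Define $g_a\in G$ recursively. At the root it is the identity. If $a$ has generation $k$ and its child $a'$ is matched with the index $\iota$, put
$$g_{a'}=g_a\,u_a\,v_{a,\iota}\,t_{s_{k+1}}.$$
The *placed block* at $a$ is $K_a=g_aK(\omega_a)$. By (2), the $\iota$-th exit of $K_a$ is adjacent to the entry of $K_{a'}$.

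The selected patterns and these connecting edges define a graph homomorphism $T\to\Gamma$. Its domain $T$ is a deterministic tree: start with $(L_0,S_0)$, join each leaf by an edge to the root of a new copy of $(L_1,S_1)$, and continue in this way.

The tree $T$ is spherically symmetric. Since $L_k+1\le\ell_k$, it has the level sizes required by the proposition. The homomorphism is injective whenever the placed blocks are pairwise vertex-disjoint, so it remains to arrange disjointness.

### Step 4: The probability of a collision

Let $a\ne b$ be nodes, and let $\pi$ be the path between them in $\mathcal I$. Let $E_\pi$ be the event that $K_a$ and $K_b$ share a vertex. This event depends only on the variables at the nodes of $\pi$. To see this, apply $g_z^{-1}$ to both blocks, where $z$ is the node of $\pi$ closest to the root.

Let $i<j$ be the least and greatest generations occurring on $\pi$, and put $Q=\max_{i\le k\le j}Q_k$. We claim that
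$$\mathbb P(E_\pi)\le\frac{2Q^7}{V(s_k)}\qquad\text{for every }i<k\le j.\tag{6}$$

Fix such a $k$ and write $s=s_k$. The path $\pi$ contains an edge from a node $c$ of generation $k-1$ to a child $c'$. After exchanging $a$ and $b$ if necessary, $b$ lies in the subtree rooted at $c'$ and $a$ does not. Fix the values of all variables other than $\omega_c$ and $\omega_{c'}$.

We first remove the dependence caused by selection and conditioning. The path $\pi$ contains at most two children of $c$ and at most one child of $c'$. There are at most $Q^3$ ways to assign indices to these children, with distinct indices for siblings. For each assignment, consider the event that the blocks at $a$ and $b$ meet when their positions are computed using these fixed indices. The union of these events contains $E_\pi$.

Each of these events is also defined for unconditioned $\omega_c$ and $\omega_{c'}$. Conditioning on $\Omega_{k-1}$ and $\Omega_k$ multiplies its probability by at most $Q^2$. It thus suffices to bound its unconditioned probability by $2Q^2/V(s)$.

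Fix an assignment, and let $\iota$ be the index assigned to $c'$. Fix all coordinates of $\omega_c$ and $\omega_{c'}$ except
$$v=v_{c,\iota}\qquad\text{and}\qquad u=u_{c'}.$$
These two are independent, and each has law $\mu_s$. Apply $(g_cu_cv)^{-1}$ to the blocks at $a$ and $b$. By (4) and (5), their vertex sets take the forms
$$X_0\cup v^{-1}X\qquad\text{and}\qquad t_s(Y_0\cup uY),$$
respectively, where:

- $X$ and $Y$ are fixed sets;
- $X_0=[v^{-1}o]\cup[p_s]\subseteq B_s$ if $a=c$, and $X_0=\emptyset$ otherwise;
- $Y_0=[q_s]\cup[uo]\subseteq B_s$ if $b=c'$, and $Y_0=\emptyset$ otherwise.

Each of the two blocks has at most $Q$ vertices. We consider the three ways in which they could meet.

- The sets $X_0$ and $t_sY_0$ are always disjoint, by (2).
- Given $v$, Lemma 1 applied to $u$ shows that $t_suY$ meets $X_0\cup v^{-1}X$ with probability at most $Q^2/V(s)$.
- The set $v^{-1}X$ meets $t_sY_0$ exactly when $X$ meets $vt_sY_0$. Given $u$, this has probability at most $Q^2/V(s)$, by Lemma 1 applied to $v$.

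This proves (6).

### Step 5: Excluding all collisions

Give a node $c$ of generation $k$ the weight $w(c)=2^{4m_k}$. Then $w(c)\ge16$ and $w(c)\ge4\deg_{\mathcal I}(c)$. For a path $\pi$, let $w(\pi)$ be the product of the weights of its nodes.

A path has at most two nodes in each generation. In the notation of Step 4, this gives $w(\pi)^3\le2^{24(m_i+\dots+m_j)}$. By (1) and (6),
$$\mathbb P(E_\pi)\le2w(\pi)^{-3}.\tag{7}$$

Fix a node $c$. For a path $(c_0,\dots,c_t)$ starting at $c$, the reciprocal of its weight is at most $4^{-(t+1)}$ times the probability that simple random walk from $c$ follows it. So the reciprocal weights of all paths starting at $c$, including the one-node path, sum to at most $1/3$.

Every path $\pi$ through $c$ is the union of two paths $\pi_1,\pi_2$ that start at $c$, and $w(\pi)^2\ge w(\pi_1)w(\pi_2)$. Setting $x_\pi=w(\pi)^{-2}$, we obtain
$$\sum_{\pi\ni c}x_\pi\le\frac19.$$
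Consequently, if $\pi$ has $|\pi|$ nodes,
$$x_\pi\prod_{\pi':\,\pi'\cap\pi\ne\emptyset}(1-x_{\pi'})\ \ge\ w(\pi)^{-2}(8/9)^{|\pi|}\ \ge\ 2w(\pi)^{-3},$$
where the last inequality uses $w(\pi)\ge16^{|\pi|}$.

By (7) and the local lemma, the placed blocks in any finite number of generations can be made pairwise disjoint. Thus every finite truncation of $T$ embeds in $\Gamma$ with its root at $q_{s_0}$. Since $\Gamma$ is locally finite, each truncation has only finitely many such embeddings. König's lemma gives an embedding of $T$. ∎

## 4. Proof of Theorem A

### Part (a)

Choose an integer $\nu_0\ge2$ such that $2^{\nu_0}\ge343eD$ and $h(s)\ge384\log s$ for all $s\ge2^{\nu_0}$. For integers $\nu>\nu_0$, put
$$d_\nu=\lceil h(2^{\nu-1})/96\rceil.$$
Then $d_\nu\ge4(\nu-1)\ge2\nu$.

We place a junction of scale at least $2^\nu$ every $d_\nu$ generations, and let the scales decay geometrically on both sides. Precisely, take $m_k=1$ and
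$$s_k=\max\Big(\{2^{\nu_0}\}\cup\{2^{\nu-|k-td_\nu|}:\ \nu>\nu_0,\ t=1,2,\dots\}\Big).$$
The term indexed by $(\nu,t)$ can exceed $2^{\nu_0}$ only if $|k-td_\nu|<\nu\le td_\nu/2$. This forces
$$td_\nu<2k.\tag{8}$$
In particular, the maximum exists. Each $s_k$ is a power of two, and consecutive values differ by a factor of at most two.

**Verification of (1).** Let $i<j$ and $s=\max_{i<k\le j}s_k$. We first show that
$$h(s)\ge96(j-i).\tag{9}$$
Let $\nu\ge\nu_0$ be least with $h(2^\nu)\ge96(j-i)$. If $\nu=\nu_0$, then (9) is immediate. Otherwise $d_\nu\le j-i$, so the interval $(i,j]$ contains a positive multiple of $d_\nu$. Then $s\ge2^\nu$, and (9) follows.

For $i\le k\le j$, one of $s_k,s_{k+1}$ is at most $s$ and the other is at most $2s$. Hence $\ell_k\le7s$ and $Q_k=eD\ell_k^3\le s^4$. The right side of (1) is therefore at most
$$48(j-i)+28\log s\le h(s).$$
So Proposition 3 applies.

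**Depth estimate.** Given a large $n$, put $m=\lfloor2^{-14}H(n)\rfloor$. We have $H(n)\to\infty$ because $h(r)\to\infty$. We also have $H(n)=o(n)$, because $h(r)\le rh(1)$ implies $\sum_r1/h(r)=\infty$.

For fixed $(\nu,t)$, the numbers $2^{\nu-|k-td_\nu|}$ sum over $k$ to at most $3\cdot2^\nu$. By (8),
$$\sum_{k=0}^ms_k\le(m+1)2^{\nu_0}+6m\sum_{\nu>\nu_0:\ d_\nu\le2m}\frac{2^\nu}{d_\nu}.$$
If $d_\nu\le2m$, then $h(2^{\nu-1})\le192m<H(n)\le h(n)$, so $2^{\nu-1}<n$. Moreover,
$$\frac{2^\nu}{d_\nu}\le\frac{96\cdot2^\nu}{h(2^{\nu-1})}\le384\sum_{2^{\nu-2}<r\le2^{\nu-1}}\frac1{h(r)}.$$
It follows that, for large $n$,
$$\sum_{k<m}\ell_k\le5\sum_{k=0}^ms_k\le o(n)+11520\,m\,\frac n{H(n)}\le o(n)+\frac{11520}{16384}\,n\le n.$$
Proposition 3 gives $\log|T_n|\ge m\ge2^{-15}H(n)$ for large $n$. ∎

### Part (b)

Put $\Lambda(s)=\log(2+s/h(s))$ and $\phi(s)=h(s)/\Lambda(s)$. Since $1\le\Lambda(s)\le\log(2+s)$, we have $\phi\le h$ and $\phi(s)\to\infty$. Choose $\varepsilon\in(0,1/100)$, depending only on $D$, such that
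$$2\varepsilon\big(2+\log(10D/\varepsilon)\big)\le1/28.$$
For a sufficiently large integer $s_0$, define
$$s_k=2^ks_0,\qquad M_k=\Big\lfloor\varepsilon\max_{i\le k}\phi(s_i)\Big\rfloor,\qquad m_k=1+M_k-M_{k-1},$$
with $M_{-1}=0$.

Write $s=s_k$ and $x=2\varepsilon\phi(s)$. Then $\ell_k\le7s$ and
$$1\le m_k\le1+\varepsilon\phi(s)\le x\le s,$$
where the last inequality uses $h(s)\le s\log(D+1)$. The function $y\mapsto y\log(7eDs/y)$ is increasing on $(0,s]$. Hence
$$\begin{aligned}\log Q_k&\le2\log(7s)+x\log(7eDs/x)\\&\le2\log(7s)+x\big(\log(10D/\varepsilon)+2\Lambda(s)\big)\\&\le2\log(7s)+h(s)/28\ \le\ h(s)/14.\end{aligned}$$
Also, since $j+1\le\log s_j$ and $s_0$ is large,
$$24\sum_{k\le j}m_k=24(j+1+M_j)\le24\log s_j+24\varepsilon h(s_j)\le h(s_j)/2.$$
These two estimates prove (1).

Given a large $n$, choose $j$ with $14s_j\le n<28s_j$. Then $\sum_{k\le j}\ell_k\le n$, so Proposition 3 gives
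$$\log|T_n|\ge j+1+M_j\ge\varepsilon\phi(s_j).$$
Subadditivity gives $h(s_j)\ge h(n)/28$. Hence $s_j/h(s_j)\le2n/h(n)$, and so $\Lambda(s_j)\le2\Lambda(n)$. Thus $\phi(s_j)\ge\phi(n)/56$, and we may take $c_D=\varepsilon/56$. ∎

## 5. Proof of Corollary B

**Parts 1 and 2.** Suppose $h(r)\ge cr^\gamma$ for all $r\ge1$, with $0<\gamma<1$. Then $H(n)\ge c(1-\gamma)n^\gamma$. So Theorem A(a) gives part 2 for $\alpha<1$. Theorem A(b) gives it for $\alpha=1$.

If $\alpha(\Gamma)=0$, a ray proves part 1. Otherwise, the same estimate shows that the tree of Theorem A(a) satisfies $|T_n|\ge c_\lambda\exp(n^\lambda)$ for every $0<\lambda<\alpha(\Gamma)$. A uniformly random ray of $T$ passes through an edge $e$ with probability $1/|T_{|e|}|$. Thus every cutset $\Pi$ satisfies
$$\sum_{e\in\Pi}\exp(-|e|^\lambda)\ge c_\lambda\sum_{e\in\Pi}\frac1{|T_{|e|}|}\ge c_\lambda.$$
Hence $\mathrm{IBN}(T)\ge\alpha(\Gamma)$. The reverse inequality holds for every subtree.

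**Part 3.** Besides superpolynomial growth, we use two standard facts about $\mathfrak G$.

- Each element $g$ is determined by a permutation of two points and two sections $g_1,g_2\in\mathfrak G$. For a suitable weighted word norm, $\|g_1\|+\|g_2\|\le\eta\|g\|+C$ with $\eta<1$ [B, Proposition 4.2].
- The group $\mathfrak G$ is commensurable with $\mathfrak G\times\mathfrak G$ [dlH, Chapter VIII].

Iterate the first fact, and use the bi-Lipschitz equivalence of word norms. For the given generating set, we obtain constants $d$ and $C'$ such that each $g$ is determined by a permutation of $d$ points and elements $g_1,\dots,g_d$ with $\sum_i|g_i|\le|g|/8+C'$.

Put $R=8d$, and count the elements of length at most $Rr$. There are polynomially many choices, in $r$, for the permutation and the lengths $|g_i|$. Subadditivity gives $h(x)\le(x/r+1)h(r)$. So for large $r$,
$$h(Rr)\le(2d+C'/r)\,h(r)+O(\log r)\le\tfrac R2\,h(r).$$
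Thus $R^j/h(R^j)$ eventually at least doubles whenever $j$ increases by one. For $R^J\le n<R^{J+1}$, this gives
$$\sum_{r\le n}\frac1{h(r)}\le\sum_{j\le J}\frac{R^{j+1}}{h(R^j)}=O\Big(\frac{R^J}{h(R^J)}\Big)=O\Big(\frac n{h(n)}\Big).$$
Theorem A(a) now gives a tree with $\log|T_n|\ge c\,h(n)$ for large $n$.

By the second fact, there is an integer $C''$ with $h(C''r)\ge2h(r)$ for large $r$. Iterating a bounded number of times gives $c\,h(n)\ge h(\lfloor c'n\rfloor)$ for some $c'>0$ and all large $n$. Therefore $V(\lfloor c'n\rfloor)\le|T_n|\le V(n)$. ∎

## 6. Proof of Theorem C

**Part 1.** Suppose the hypothesis holds for all $r\ge r_0\ge1$. Set $B_{r_0}$ on fire, and fix any strategy. Let $Z_n$ and $P_n$ be the burning and protected sets after round $n$. We claim that for $r\ge r_0$,
$$|Z_{2r}|\ge V(r)/2\quad\Longrightarrow\quad|Z_{4r}|\ge V(2r)/2.\tag{10}$$

Take $g$ from Lemma 1 with $A=Z_{2r}$, and independently take $z$ uniform in $B_{2r}$. The path $g[z]$ starts at a burning vertex and has at most $2r$ other vertices. It therefore meets $P_{4r}$ with probability at most
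$$\frac{2r\,F(4r)}{|Z_{2r}|}\le\frac12.$$
So for some value of $g$, the path $g[z]$ avoids $P_{4r}$ for at least half of the vertices $z\in B_{2r}$. The fire traverses each such path by round $4r$, and the endpoints $gz$ are distinct. This proves (10).

The hypothesis of (10) holds at $r=r_0$. By induction it holds at $r=2^kr_0$ for all $k$, so the fire is not contained.

**Part 2.** Choose $r$ such that $F(r)\ge V(3r)/r$ and the initial fire lies in $B_r$. Some sphere about $o$ with radius in $(2r,3r]$ has at most $V(3r)/r$ vertices. Protect it during the first $r$ rounds, while the fire is still inside $B_{2r}$.

**The exponent.** If $0<\gamma<\alpha(\Gamma)$, every budget $f_n=O(\exp(n^\gamma))$ satisfies the hypothesis of part 1.

If $\gamma>\alpha(\Gamma)$, choose $\gamma'\in(\alpha(\Gamma),\gamma)$. Then $V(n)\le\exp(n^{\gamma'})$ for infinitely many $n$. Taking $r=\lfloor n/3\rfloor$ for these $n$ shows that the budget $f_k=\lfloor\exp(k^\gamma)\rfloor$ satisfies the hypothesis of part 2. ∎

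## 7. Proof of Theorem D

In the lexicographically minimal spanning tree, each group element is joined to the identity by its lexicographically least geodesic word.

We use the following theorem of Bartholdi and Erschler [BE]. If $\Phi:\mathbb R_+\to\mathbb R_+$ satisfies
$$\Phi(2R)\le\Phi(R)^2\le\Phi(\eta_+R)\quad\text{for all large }R,$$
then some finitely generated group has growth $\simeq\Phi$. The hypothesis holds for $\Phi(R)=\exp(\exp\psi(\ln R))$ whenever $\psi$ is continuous and piecewise linear with all slopes in $[\alpha_0,1]$.

**The group.** We take the product of two groups whose growth functions oscillate out of phase. Put $\tau_k=k!$ for $k\ge1$. For $i=1,2$, on each interval $[\tau_k,\tau_{k+1}]$ with $k\equiv i\pmod2$, define
$$\psi_i(t)=\beta t-\min\{(\beta-\alpha_0)(t-\tau_k),\ (1-\beta)(\tau_{k+1}-t)\}.$$
Elsewhere put $\psi_i(t)=\beta t$.

Both functions are continuous, with slopes in $\{\alpha_0,\beta,1\}$, and $\max(\psi_1(t),\psi_2(t))=\beta t$. Let $t_k^*$ be the point where the two terms of the minimum agree. Then $t_k^*/\tau_k\to\infty$, so $\psi_i(t_k^*)/t_k^*\to\alpha_0$ along $k\equiv i\pmod 2$.

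Let $G_1,G_2$ be the corresponding groups, with finite symmetric generating sets $\Sigma_1,\Sigma_2$ and growth functions $V_1,V_2$. Each has lower growth exponent $\alpha_0$. The growth function $V$ of $G_1\times G_2$ with respect to $\Sigma_1\sqcup\Sigma_2$ satisfies $\max(V_1,V_2)\le V\le V_1V_2$. Hence $V(n)\simeq\exp(n^\beta)$.

Order the generators so that all of $\Sigma_1$ precedes all of $\Sigma_2$. Let $T$ be the lexicographically minimal spanning tree.

**Growth of $T$.** The levels of $T$ are the spheres of the Cayley graph. Take $g$ from Lemma 1 with $A=B_n$, and take $z$ at distance $2n+1$ from $o$. The path $g[z]$ starts in $B_n$ and must leave it, so it meets $T_{n+1}$. A union bound gives the lower estimate in
$$\frac{V(n)}{2n+1}\le|T_{n+1}|\le V(n+1).$$
Thus $\log\log|T_n|/\log n\to\beta$.

**Branching of $T$.** Letters of $\Sigma_1$ commute with letters of $\Sigma_2$. So every lexicographically least geodesic word has the form $w_1w_2$, where $w_i$ is a lexicographically least geodesic word of $G_i$.

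For positive integers $n,m$, every ray of $T$ therefore passes through exactly one vertex of one of the following two kinds:

- $w_1$ with $|w_1|=n$;
- $w_1w_2$ with $|w_1|<n$ and $|w_2|=m$.

The edges leading to these vertices form a cutset $\Pi$, and
$$\sum_{e\in\Pi}\exp(-|e|^\lambda)\le V_1(n)\exp(-n^\lambda)+V_1(n)\,V_2(m)\exp(-m^\lambda).$$
Let $\lambda>\alpha_0$. Then $\liminf_rV_i(r)\exp(-r^\lambda)=0$ for both $i$. First choose $n$ to make the first term arbitrarily small, and then choose $m$ to make the second term arbitrarily small. Hence $\mathrm{IBN}(T)\le\alpha_0$. ∎
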